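\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bbm,enumitem,hyperref}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\title[A direct proof of stable uniqueness for $KK^G$]{A direct proof of the stable uniqueness theorem for equivariant Kasparov theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}

\newcommand{\CB}{\mathcal B}
\newcommand{\CE}{\mathcal E}
\newcommand{\CK}{\mathcal K}
\newcommand{\CM}{\mathcal M}
\newcommand{\CU}{\mathcal U}
\newcommand{\IC}{\mathbb C}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\Iu}{\mathbbm u}
\newcommand{\Iv}{\mathbbm v}
\newcommand{\Iy}{\mathbbm y}
\newcommand{\eins}{\mathbf 1}
\newcommand{\cstar}{\ensuremath{\mathrm C^*}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\ad}{Ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
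\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theoreme}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\begin{abstract}
We give a short proof of the Gabe--Szab\'o stable uniqueness theorem for equivariant $KK$-theory, for all second-countable locally compact groups.
A homotopy of Cuntz pairs is turned into the required path of unitaries by one formula, whose ingredients are a quasicentral approximate unit and the solution of a first-order linear differential equation.
This step uses neither Kasparov's technical theorem, nor operator homotopy, nor absorbing representations.
Stable operator homotopy is then deduced from the result by a shift argument.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

In Cuntz's picture of Kasparov theory, a class in $KK(A,B)$ is given by two $*$-homomorphisms $A\to\CM(B\otimes\CK)$ that agree modulo $B\otimes\CK$, taken up to homotopy.
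The classification of \cstar-algebras needs unitaries rather than homotopies.
These are supplied by the stable uniqueness theorem of Lin \cite{Lin} and Dadarlat--Eilers \cite{DE01,DE02}: if the class vanishes, then after adding a common summand the two maps are asymptotically conjugate by unitaries in $\eins+B\otimes\CK$.

Gabe and Szab\'o \cite{GS} extended this to group actions, working with Thomsen's description of $KK^G$ by cocycle representations \cite{Th98}.
Their result underlies the dynamical Kirchberg--Phillips theorem \cite{GSkp}.
Its central assertion is the following.
The full statement, with five equivalent conditions, is Theorem~\ref{thm:main}.

\begin{theoreme}[Gabe--Szab\'o]
Let a second-countable locally compact group $G$ act continuously on a separable \cstar-algebra $A$ by $\alpha$ and on a $\sigma$-unital \cstar-algebra $B$ by $\beta$.
An anchored $(\alpha,\beta)$-Cuntz pair $((\phi,\Iu),(\psi,\Iv))$ has class zero in $KK^G(\alpha,\beta)$ exactly when there are a cocycle representation $(\theta,\Iy)$ and a norm-continuous path $v:[0,\infty)\to\CU(\eins+M_2(B\otimes\CK))$ with $v_0=\eins$ such that
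\[
v_t(\phi(a)\oplus\theta(a))v_t^*\to\psi(a)\oplus\theta(a),
\qquad
v_t(\Iu_g\oplus\Iy_g)(\beta_g\otimes\id)(v_t)^*\to\Iv_g\oplus\Iy_g
\]
in norm, for every $a\in A$ and uniformly for $g$ in compact sets.
\end{theoreme}

The proofs in \cite{DE01} and \cite{GS} have two stages.
A homotopy is first upgraded to a stable operator homotopy, which in \cite{GS} is done with Kasparov's technical theorem.
The resulting multiplier unitaries are then replaced by unitaries in $\eins+B\otimes\CK$, using derivations in \cite{DE01} and an iterated approximation argument in \cite{GS}.
Szab\'o \cite{Sz26} has since shown that no stabilization is needed when both representations are absorbing, and that work again passes through stable operator homotopy.
There is also a version for actions of tensor categories \cite{GKN}.
In his discussion of the nonequivariant theorem, Szab\'o mentions a recent treatment by Cuntz \cite{Cu25}.
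We have not had access to that text and make no comparison with it.

Here both stages are dropped.
Given a homotopy of Cuntz pairs, we stabilize with its direct integral over $[0,1]$ and write down the path:
\[
v_t=\big(\sqrt{\eins-h_t}-i\sqrt{h_t}\,T\big)\big(\sqrt{\eins-h_t}+i\sqrt{h_t}\,S_t\big).
\]
In this formula $h_t$ is a quasicentral approximate unit, while $S_t$ and $T$ are explicit self-adjoint unitaries on a Hilbert space whose difference is compact.
The operators $S_t$ and $T$ commute exactly with $h_t$.
We may therefore choose $h_t$ first and $S_t$ afterwards, and this order of choices makes the technical theorem unnecessary.
The verification is a two-line computation, which treats the $*$-homomorphisms and the cocycles at once.

Several ideas come from earlier work.
The reduction of homotopy invariance to a statement about the two endpoint evaluations of $C[0,1]$ goes back to Kasparov.
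Our Lemma~\ref{lem:slide} is an asymptotic counterpart of \cite[Theorem 1.15]{GS}, which in turn adapts \cite[Lemma 3.26]{CMR}.
The operator in that lemma is the classical unitary colligation of the Cayley transform of the Volterra operator.
It is a continuous version of the familiar device of subdividing a homotopy and shifting the summands; compare \cite{Ph,Yu}.
Rotating two summands by a pair of commuting contractions is also Kasparov's idea, and its use in \cite[Lemma 2.8]{GS} is the closest precedent for our formula.
The contribution of this paper is to combine these devices so that they give the asymptotic equivalence directly, and to derive operator homotopy from it.
Further sources are named where they are used.

Section~\ref{sec:prelim} fixes the language.
It quotes Thomsen's description of $KK^G$ and a continuity statement that reconciles two definitions of Cuntz pairs.
Beyond these we use only standard \cstar-algebra theory, and no result of \cite{GS} is assumed.
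Section~\ref{sec:formula} contains the main construction.
Sections~\ref{sec:operator} and~\ref{sec:absorb}, on operator homotopy and absorbing representations, serve only the additional conditions in the full theorem, which is assembled in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\begin{nota}
We keep $G$, $(A,\alpha)$ and $(B,\beta)$ as in the theorem above.
Only the stabilization of $B$ occurs in the proofs, so from now on we write $(B,\beta)$ for $(B\otimes\CK,\beta\otimes\id_\CK)$, where $\CK=\CK(\ell^2)$.

For a nonzero separable Hilbert space $H$, put $B_H=\CK(H)\otimes B$, with the action $\id\otimes\beta$ again denoted by $\beta$.
We regard $T\in\CB(H)$ and $b\in\CM(B)$ as the commuting multipliers $T\otimes\eins$ and $\eins\otimes b$ of $B_H$.
Multipliers of the first kind are called \emph{scalar}, and they are fixed by $\beta$.
A unitary $H\otimes\ell^2\to\ell^2$ identifies $B_H$ with $B$ equivariantly.
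Finite and countable direct sums are formed as diagonal matrices, and under this identification they become the usual Cuntz sums.
\end{nota}

\begin{defi}
A \emph{cocycle representation}, or simply a \emph{representation}, is a pair $\pi=(\phi,\Iu)$.
Here $\phi:A\to\CM(B)$ is a $*$-homomorphism and $\Iu:G\to\CU(\CM(B))$ is strictly continuous, with
\[
\Iu_{gh}=\Iu_g\beta_g(\Iu_h),\qquad \Iu_g\beta_g(\phi(a))\Iu_g^*=\phi(\alpha_g(a)).
\]
We write $o=(0,\eins)$ for the zero representation.
\end{defi}

\begin{nota}
Fix a compact self-adjoint set $A_0\subset A$ of contractions with dense linear span, and let $X=A_0\sqcup G$.
Choose compact sets $X_1\subseteq X_2\subseteq\cdots$ such that every compact subset of $X$ lies in one of them.
Put $\beta_x=\id$ for $x\in A_0$.
We view $\pi=(\phi,\Iu)$ as the strictly continuous, contraction-valued function on $X$ given by $\pi(a)=\phi(a)$ and $\pi(g)=\Iu_g$.
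Conjugation by $u\in\CU(\CM(B))$ then reads
\[
(\ad(u)\pi)(x)=u\,\pi(x)\,\beta_x(u)^*.
\]
For functions $X\to\CM(B)$ we use two abbreviations:
\begin{itemize}
\item $f\equiv f'$ means that $f(x)-f'(x)\in B$ for all $x$;
\item $f_t\approx f'_t$ means that $\|f_t(x)-f'_t(x)\|\to0$ as $t\to\infty$, uniformly on compact subsets of $X$.
\end{itemize}
Since $*$-homomorphisms are linear and contractive, either relation between representations extends from $A_0$ to each element of $A$.
In particular, $\ad(v_t)\pi\approx\rho$ expresses the two kinds of convergence in the theorem above.
\end{nota}

\begin{defi}
A \emph{Cuntz pair} is a pair of representations $(\pi,\rho)$ with $\pi\equiv\rho$.
The function $\pi-\rho:X\to B$ is then norm-continuous.
On $G$, this continuity is part of the definition in \cite{Th98} and is automatic by \cite[Proposition 6.9]{Sz21}.
The pair is \emph{degenerate} if $\pi=\rho$, and it is a \emph{cocycle pair} if both $*$-homomorphisms are zero.

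A \emph{homotopy} is a Cuntz pair $(\Phi,\Psi)$ with coefficients in $B[0,1]=C[0,1]\otimes B$, where $G$ acts trivially on $[0,1]$.
Its evaluations are denoted by $(\Phi_s,\Psi_s)$, and we write $(\Phi_0,\Psi_0)\sim_h(\Phi_1,\Psi_1)$.

For a Cuntz pair $\xi$, let $p(\xi)$ be the cocycle pair obtained by replacing both $*$-homomorphisms by zero.
One calls $\xi$ \emph{anchored} if $p(\xi)\sim_h(o,o)$.
\end{defi}

\begin{rem}\label{rem:homotopy}
A path of Cuntz pairs $(\pi_s,\rho_s)$ is a homotopy whenever $\pi_s(x)$ and $\rho_s(x)$ are norm-continuous in $s$, uniformly for $x$ in compact sets.
As $\CU(\CB(H))$ is norm-connected, conjugating both members of a pair by the same scalar unitary preserves its homotopy class.
Hence direct sum is well defined, associative and commutative on homotopy classes.
The relations defined in later sections are unchanged when both representations are conjugated by the same $\beta$-invariant unitary.
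So the choice of invariant isometries in a Cuntz sum does not affect them.
\end{rem}

As in \cite{GS}, the class of a Cuntz pair is defined by the following result.

\begin{theorem}[Thomsen {\cite[Theorem 3.5]{Th98}}]\label{thm:Thomsen}
The group $KK^G(\alpha,\beta)$ is isomorphic to the set of Cuntz pairs under direct sum, modulo the following relation: $[\xi]=[\xi']$ if and only if $\xi\oplus d\sim_h\xi'\oplus d'$ for some cocycle pairs $d,d'$.
\end{theorem}

\begin{lemma}\label{lem:anchor}
Degenerate pairs and cocycle pairs have class zero.
If $(\pi,\rho)$ is anchored and has class zero, then $(\pi\oplus\eta,\rho\oplus\eta)$ is homotopic to a degenerate pair for some representation $\eta$.
\end{lemma}

\begin{proof}
If $\xi$ is degenerate, its infinite repeat $\xi^\infty$ is a Cuntz pair and $\xi\oplus\xi^\infty\sim_h\xi^\infty$, so $[\xi]=0$.
If $d$ is a cocycle pair, then $d\oplus(o,o)\sim_h(o,o)\oplus d$ gives $[d]=[o,o]=0$.

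Now let $\xi=(\pi,\rho)$ be anchored with $[\xi]=0$.
Choose cocycle pairs $d=(\mu,\nu)$ and $d'$ with $\xi\oplus d\sim_h(o,o)\oplus d'$.
Applying $p$ to this homotopy gives $p(\xi)\oplus d\sim_h(o,o)\oplus d'$.
Thus
\[
\xi\oplus d\ \sim_h\ p(\xi)\oplus d\ \sim_h\ (o,o)\oplus d.
\]
Put $\eta=\mu\oplus\nu$, and let $R_s\in M_2(\IC)$ be a unitary path from $\eins$ to the flip.
Since $\ad(R_s)(\nu\oplus\mu)\equiv\mu\oplus\mu\equiv\eta$, this path gives a homotopy $d\oplus(\nu,\mu)\sim_h(\eta,\eta)$.
Adding $(\nu,\mu)$ to the display yields $\xi\oplus(\eta,\eta)\sim_h(o,o)\oplus(\eta,\eta)$.
\end{proof}

We also need quasicentral approximate units, and recall the usual argument.

\begin{lemma}[cf.\ {\cite{Arv}} and {\cite[Lemma 1.4]{Ka88}}]\label{lem:unit}
Let $Y$ be a $\sigma$-compact, locally compact Hausdorff space, and let $f:Y\to\CM(B)$ be bounded and strictly continuous.
Then $B$ has an increasing approximate unit $(e_n)_{n\ge1}$ of positive contractions such that
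\[
\|[e_n,f(y)]\|\to0\quad\text{and}\quad\|\beta_g(e_n)-e_n\|\to0
\]
uniformly on compact subsets of $Y$ and $G$.
\end{lemma}

\begin{proof}
Start with any increasing approximate unit $(d_j)_{j\ge1}$ of positive contractions.
For compact $L\subseteq Y$ and $K\subseteq G$, the functions $y\mapsto[d_j,f(y)]$ and $g\mapsto\beta_g(d_j)-d_j$ form a bounded sequence in $C(L,B)\oplus C(K,B)$.
This sequence tends to zero strictly, and hence weakly.
By the Hahn--Banach theorem, each of its tails has convex combinations of arbitrarily small norm.
Exhaust $Y$ and $G$ by compact sets, and take the $e_n$ to be corresponding convex combinations of the $d_j$ over successive disjoint blocks of indices.
\end{proof}

By polynomial approximation, approximate commutation and approximate invariance pass from positive contractions to their square roots.

\section{From homotopy to stable asymptotic unitary equivalence}\label{sec:formula}

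\begin{defi}
Representations $\pi$ and $\rho$ are \emph{properly asymptotically unitarily equivalent} if $\ad(v_t)\pi\approx\rho$ for a norm-continuous path $v:[0,\infty)\to\CU(\eins+B)$.
They are \emph{strongly asymptotically unitarily equivalent} if, in addition, one can take $v_0=\eins$.
A relation holds \emph{stably} for $\pi$ and $\rho$ if it holds for $\pi\oplus\kappa$ and $\rho\oplus\kappa$, for some representation $\kappa$.
\end{defi}

\begin{nota}
In this section $H=\IC\oplus L^2[0,1]$.
Let $\Gamma$ be the representation of $C[0,1]$ on $L^2[0,1]$ by multiplication, and put $\CE_j=\ev_j\oplus\Gamma$ for $j=0,1$.
Tensoring with $\id_B$ gives nondegenerate equivariant $*$-homomorphisms on $B[0,1]$.
We extend them to $\CM(B[0,1])$ and keep the same symbols.
The extensions are unital, equivariant and strictly continuous on bounded sets.
So if $\Phi$ is a representation with coefficients in $B[0,1]$, then $\Gamma(\Phi)$ and $\CE_j(\Phi)=\Phi_j\oplus\Gamma(\Phi)$ are representations.
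\end{nota}

The first lemma moves the point evaluation from one end of the interval to the other.

\begin{lemma}\label{lem:slide}
There is a norm-continuous path $z:[0,\infty)\to\CU(\eins+\CK(H))$ such that
\[
\lim_{\lambda\to\infty}\|z_\lambda\CE_0(F)z_\lambda^*-\CE_1(F)\|=0
\]
uniformly for $F$ in compact subsets of $B[0,1]$.
\end{lemma}

\begin{proof}
For $(\zeta,f)\in H$, let $y$ be the absolutely continuous solution on $[0,1]$ of
\[
y'=\lambda f-\tfrac12\lambda^2y,\qquad y(0)=\zeta,
\]
and define
\[
z_\lambda(\zeta,f)=\big(y(1),\,f-\lambda y\big).
\]
Integrating the identity $(|y|^2)'=|f|^2-|f-\lambda y|^2$ shows that $z_\lambda$ is an isometry.
The explicit solution
\[
y(s)=e^{-\lambda^2s/2}\zeta+\lambda\int_0^se^{-\lambda^2(s-r)/2}f(r)\,dr
\]
shows that $z_\lambda-\eins$ is a Hilbert--Schmidt operator depending norm-continuously on $\lambda$.
An isometry in $\eins+\CK(H)$ has index zero, so $z_\lambda$ is unitary.

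Let $\iota(s)=s$ and $\lambda>0$.
The function $\iota y$ solves the same equation with $(\zeta,f)$ replaced by $(0,\iota f+y/\lambda)$.
Hence
\[
z_\lambda(0,\iota f+y/\lambda)=\big(y(1),\,\iota(f-\lambda y)+y/\lambda\big),
\]
which can be rewritten as
\[
\big(z_\lambda\CE_0(\iota)-\CE_1(\iota)z_\lambda\big)(\zeta,f)=(\eins-z_\lambda)(0,y/\lambda).
\]
Since $\|\lambda y\|_2\le\|f\|_2+\|f-\lambda y\|_2\le2\|(\zeta,f)\|$, we obtain
\[
\|z_\lambda\CE_0(\iota)z_\lambda^*-\CE_1(\iota)\|\le4/\lambda^2.
\]
As $\iota$ generates $C[0,1]$ as a unital \cstar-algebra, the asserted convergence holds on $C[0,1]$, and so on elementary tensors in $B[0,1]$.
The maps involved are linear and contractive, so it holds on all of $B[0,1]$, uniformly on compact sets.
\end{proof}

The next theorem is the main step of the paper.

\begin{theorem}\label{thm:formula}
Let $(\Phi,\Psi)$ be a homotopy of Cuntz pairs, and put $\kappa=\Gamma(\Phi)\oplus\Gamma(\Psi)$.
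Then $\Phi_0\oplus\Psi_1\oplus\kappa$ and $\Psi_0\oplus\Phi_1\oplus\kappa$ are strongly asymptotically unitarily equivalent.
\end{theorem}

\begin{proof}
Consider the following representations with coefficients in $B_{H\oplus H}$:
\begin{align*}
\pi&=\Phi_0\oplus\Gamma(\Phi)\oplus\Psi_1\oplus\Gamma(\Psi)=\CE_0(\Phi)\oplus\CE_1(\Psi),\\
\mu&=\Psi_0\oplus\Gamma(\Psi)\oplus\Phi_1\oplus\Gamma(\Phi)=\CE_0(\Psi)\oplus\CE_1(\Phi),\\
\rho&=\Psi_0\oplus\Gamma(\Phi)\oplus\Phi_1\oplus\Gamma(\Psi).
\end{align*}
After one common reordering of the summands, $\pi$ and $\rho$ are the representations in the statement.
We pass from $\pi$ to $\mu$, and then from $\mu$ to $\rho$.

\emph{The approximate unit.}
Apply Lemma~\ref{lem:unit} to the functions $\Phi_s(x)$ and $\Psi_s(x)$, on two copies of $[0,1]\times X$.
Interpolate linearly between $0,e_1,e_2,\dots$ to obtain a path $(h_t)_{t\ge0}$ in $B$ with $h_0=0$, and put
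\[
k_t=h_t^{1/2},\qquad c_t=(\eins-h_t)^{1/2}.
\]
These elements commute with all scalar operators.
Up to $\approx$, they also commute with $\pi,\mu,\rho$ and are fixed by $\beta_x$.
For each $n$, the elements $\Phi_s(x)-\Psi_s(x)$ with $s\in[0,1]$ and $x\in X_n$ form a compact subset of $B$.
Therefore
\begin{equation}\label{eq:outside}
c_t(\pi-\mu)\approx0,\qquad c_t(\mu-\rho)\approx0.
\end{equation}

\emph{The scalar symmetries.}
For $z_\lambda$ as in Lemma~\ref{lem:slide}, the operator
\[
S(\lambda)=\begin{pmatrix}0&z_\lambda^*\\z_\lambda&0\end{pmatrix}
\]
is a self-adjoint unitary on $H\oplus H$.
The function $k_t\big(S(\lambda)\pi S(\lambda)-\mu\big)$ equals
\[
\big(z_\lambda^*\CE_1(k_t\Psi)z_\lambda-\CE_0(k_t\Psi)\big)\oplus\big(z_\lambda\CE_0(k_t\Phi)z_\lambda^*-\CE_1(k_t\Phi)\big).
\]
Because $k_t\in B$, the elements $k_t\Phi(x)$ and $k_t\Psi(x)$ with $t\le n+1$ and $x\in X_n$ form a compact subset of $B[0,1]$.
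By Lemma~\ref{lem:slide}, there is $\lambda_n$ such that the last display has norm at most $1/n$ for all these $t,x$ and all $\lambda\ge\lambda_n$.
Choose a continuous function $\lambda:[0,\infty)\to[0,\infty)$ with $\lambda(t)\ge\lambda_n$ on $[n,n+1]$ for $n\ge1$, and set $S_t=S(\lambda(t))$.

Let $T$ be the self-adjoint unitary on $H\oplus H$ that exchanges the two copies of $L^2[0,1]$ and fixes both copies of $\IC$.
We then have
\begin{equation}\label{eq:inside}
k_t(S_t\pi-\mu S_t)\approx0,\qquad T\mu=\rho T.
\end{equation}
Both $S_t$ and $T$ are compact perturbations of the flip on $H\oplus H$, so $S_t-T$ is compact.

\emph{The path.}
Define norm-continuous paths
\[
u_t=c_t+ik_tS_t,\qquad w_t=c_t-ik_tT,\qquad v_t=w_tu_t.
\]
They consist of unitaries, since $c_t^2+k_t^2=\eins$ and the symmetries commute with $c_t$ and $k_t$.
We have $v_0=\eins$ and
\[
v_t-\eins=w_t(u_t-w_t^*)=iw_tk_t(S_t-T)\in\CK(H\oplus H)\otimes B.
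\]
By \eqref{eq:outside} and \eqref{eq:inside},
\begin{align*}
u_t\pi-\mu u_t&\approx c_t(\pi-\mu)+ik_t(S_t\pi-\mu S_t)\approx0,\\
w_t\mu-\rho w_t&\approx c_t(\mu-\rho)-ik_t(T\mu-\rho T)\approx0.
\end{align*}
Thus $v_t\pi\approx\rho v_t$.
Finally, $\beta_x(v_t)\approx v_t$, because the same holds for $c_t$ and $k_t$ and scalar operators are invariant.
Hence $\ad(v_t)\pi\approx\rho$.
\end{proof}

\section{From asymptotic unitary equivalence to stable operator homotopy}\label{sec:operator}

\begin{defi}
For a representation $\pi=(\phi,\Iu)$, let
\[
D_\pi=\{y\in\CM(B)\mid y\pi(x)-\pi(x)\beta_x(y)\in B\text{ for all }x\in X\}.
\]
This is the unital \cstar-algebra of multipliers that, modulo $B$, commute with $\phi(A)$ and are fixed by each $\ad(\Iu_g)\circ\beta_g$.
Representations $\pi$ and $\rho$ are \emph{operator homotopic} if $\rho=\ad(w)\pi$ for some $w$ in the identity component $\CU_0(D_\pi)$ of its unitary group.
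\end{defi}

A unitary $w$ lies in $D_\pi$ exactly when $\ad(w)\pi\equiv\pi$.
Moreover, $D_{\ad(w)\pi}=wD_\pi w^*$ for every unitary $w$, and $D_\pi=D_\rho$ whenever $\pi\equiv\rho$.
The following argument is an Eilenberg swindle of the kind used for localization algebras; compare \cite{Yu} and \cite[Section 4]{DWW}.

\begin{prop}\label{prop:shift}
Strongly asymptotically unitarily equivalent representations are stably operator homotopic.
\end{prop}

\begin{proof}
Let $\ad(v_t)\pi\approx\rho$, with $v_t\in\CU(\eins+B)$ and $v_0=\eins$.
Then $\ad(v_t)\pi\equiv\pi$ for all $t$, and so $\pi\equiv\rho$.
Choose $0=t_0<t_1<\cdots$ tending to infinity with $\|v_{t_{n+1}}-v_{t_n}\|\le1$.
Over $\ell^2(\IZ)$, define
\[
\sigma=\bigoplus_{n<0}\rho\ \oplus\ \bigoplus_{n\ge0}\pi,
\qquad
V=\bigoplus_{n<0}\eins\ \oplus\ \bigoplus_{n\ge0}v_{t_n},
\]
and let $S$ be the scalar bilateral shift $\delta_n\mapsto\delta_{n+1}$.
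If $\kappa$ is the part of $\sigma$ indexed by $n\ne0$, then
\[
\sigma=\pi\oplus\kappa,\qquad\ad(S)\sigma=\rho\oplus\kappa.
\]
In particular $S\in D_\sigma$, and it remains to show that $S\in\CU_0(D_\sigma)$.

The diagonal entries of $(\ad(V)\sigma)(x)-\eins\otimes\rho(x)$ lie in $B$ and tend to zero.
Thus $\ad(V)\sigma\equiv\eins\otimes\rho$, and $VD_\sigma V^*=D_{\eins\otimes\rho}$ contains all scalar operators.
The scalar unitary group is connected, so $V^*SV\in\CU_0(D_\sigma)$.
Finally,
\[
\|V^*SV-S\|=\sup_{n\ge0}\|v_{t_{n+1}}-v_{t_n}\|\le1,
\]
and unitaries at distance less than $2$ lie in the same component.
\end{proof}

\section{Absorption of cocycle representations}\label{sec:absorb}

\begin{defi}
A representation $\theta$ is \emph{absorbing} if for every representation $\pi$ there is a norm-continuous path $U:[0,\infty)\to\CU(\CM(B))$ such that $\ad(U_t)(\theta\oplus\pi)\approx\theta$, and $\ad(U_t)(\theta\oplus\pi)\equiv\theta$ for every $t$.
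\end{defi}

The last condition of the main theorem quantifies over absorbing representations, so we must show that one exists.
As in \cite[Theorem 3.16]{GS}, we take the direct sum of a dense sequence; see \cite{Th01} for the nonequivariant result.
The proof follows the method of Voiculescu's theorem as developed in \cite{Arv,Ka80}, with the passage to unitary paths taken from \cite[Lemmas 2.2 and 2.3]{DE01} and \cite[Lemma 2.16]{DE02}.
The summands already provide isometries with exactly orthogonal ranges, so no theory of weak containment is needed.

Call a bounded norm-continuous path $(y_t)_{t\ge0}$ in $\CM(B)$ an \emph{asymptotic intertwiner} from $\pi$ to $\rho$ if the functions
\[
\Delta_t(x)=y_t\pi(x)-\rho(x)\beta_x(y_t)
\]
take values in $B$ and satisfy $\Delta_t\approx0$.
Such paths can be added and composed.
The adjoint path is an asymptotic intertwiner from $\rho$ to $\pi$, since its error function equals $-\Delta_t(a^*)^*$ at $a\in A_0$ and $\pi(g)\Delta_t(g)^*\rho(g)$ at $g\in G$.

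\begin{theorem}\label{thm:absorb}
If $B$ is separable, then an absorbing representation exists.
\end{theorem}

\begin{proof}
Let $b_0\in B$ be strictly positive.
The space $C(X,B)$ is separable and metrizable under uniform convergence on compact sets.
Hence there are representations $\theta_1,\theta_2,\dots$, each repeated infinitely often, such that the functions $\theta_j(\cdot)b_0$ are dense among all functions $\sigma(\cdot)b_0$ with $\sigma$ a representation.
Since $b_0B$ is dense in $B$, for any representation $\sigma$, compact $C\subset B$, $n\ge1$ and $\varepsilon>0$, there are infinitely many $j$ with
\begin{equation}\label{eq:dense}
\|(\theta_j(x)-\sigma(x))b\|\le\varepsilon\qquad(x\in X_n,\ b\in C).
\end{equation}
Take $\beta$-invariant isometries $r_j\in\CM(B)$ with $\sum_jr_jr_j^*=\eins$ strictly, and put $\theta=\sum_jr_j\theta_jr_j^*$.

Let $\pi$ be any representation and let $\sigma=\sum_jr_j\pi r_j^*$ be its infinite repeat.
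We first construct an asymptotic intertwiner from $\sigma$ to $\theta$ consisting of isometries.
For each $m\ge0$, take a sufficiently sparse subsequence $(e_n)$ of the approximate unit that Lemma~\ref{lem:unit} gives for $\sigma$.
Put $e_0=0$ and $f_{m,n}=(e_n-e_{n-1})^{1/2}$ for $n\ge1$.
Then $\sum_nf_{m,n}^2=\eins$ strictly, and we can arrange that
\[
\|f_{m,n}\sigma(x)-\sigma(x)\beta_x(f_{m,n})\|\le2^{-m-n}\qquad(x\in X_{m+n}).
\]
By \eqref{eq:dense}, there are pairwise distinct indices $j(m,n)$ with
\[
\|(\theta_{j(m,n)}(x)-\sigma(x))\beta_x(f_{m,n})\|\le2^{-m-n}\qquad(x\in X_{m+n}).
\]
The series $W_m=\sum_nr_{j(m,n)}f_{m,n}$ converge strictly to isometries with pairwise orthogonal ranges, and
\[
W_m\sigma(x)-\theta(x)\beta_x(W_m)=\sum_nr_{j(m,n)}\big(f_{m,n}\sigma(x)-\theta_{j(m,n)}(x)\beta_x(f_{m,n})\big).
\]
The $n$-th term lies in $B$ and has norm at most $2^{1-m-n}$ for $x\in X_{m+n}$.
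So the sum lies in $B$ for every $x$, and has norm at most $2^{1-m}$ on $X_{m+1}$.
The isometries
\[
W_{m+s}=\sqrt{1-s}\,W_m+\sqrt s\,W_{m+1}\qquad(0\le s\le1)
\]
therefore form the desired intertwiner.

Now put $R=r_1$ and $S=\sum_jr_{j+1}r_j^*$.
These invariant isometries satisfy $RR^*+SS^*=\eins$, $R\pi=\sigma R$ and $S\sigma=\sigma S$.
Hence
\[
V_t=W_tSW_t^*+\eins-W_tW_t^*\qquad\text{and}\qquad V'_t=W_tR
\]
are asymptotic intertwiners from $\theta$ to $\theta$ and from $\pi$ to $\theta$, respectively.
They are isometries with $V_tV_t^*+V'_tV_t'^*=\eins$.
Thus $U_t=V_tS^*+V'_tR^*$ is a unitary asymptotic intertwiner from the Cuntz sum $S\theta S^*+R\pi R^*$ to $\theta$, as required.
\end{proof}

\section{The dynamical stable uniqueness theorem}\label{sec:main}

We now prove \cite[Theorem 5.4]{GS} in full.
Recall that $G$ is second-countable and locally compact, $A$ is separable, and $B$ denotes the stabilization of a $\sigma$-unital coefficient algebra.

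\begin{theorem}\label{thm:main}
For an anchored Cuntz pair $(\pi,\rho)=((\phi,\Iu),(\psi,\Iv))$, the following conditions are equivalent.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $[\pi,\rho]=0$ in $KK^G(\alpha,\beta)$.
\item $\pi$ and $\rho$ are stably operator homotopic.
\item $\pi$ and $\rho$ are stably strongly asymptotically unitarily equivalent.
\item $\pi$ and $\rho$ are stably properly asymptotically unitarily equivalent.
\end{enumerate}
When $B$ is separable, one may add:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*,resume]
\item $\pi\oplus\theta$ and $\rho\oplus\theta$ are strongly asymptotically unitarily equivalent for every absorbing representation $\theta$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(iii):
Lemma~\ref{lem:anchor} gives a homotopy $(\Phi,\Psi)$ with $\Phi_0=\pi\oplus\eta$, $\Psi_0=\rho\oplus\eta$ and $\Phi_1=\Psi_1$.
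By Theorem~\ref{thm:formula}, condition (iii) holds with the stabilizing representation $\eta\oplus\Phi_1\oplus\Gamma(\Phi)\oplus\Gamma(\Psi)$.

(iii)$\Rightarrow$(ii) follows from Proposition~\ref{prop:shift}, and (iii)$\Rightarrow$(iv) holds by definition.

For the next two implications, adding a degenerate pair does not change the class by Lemma~\ref{lem:anchor}.
So we may assume that the relation in question holds without stabilization.

(ii)$\Rightarrow$(i):
Let $w_s$ be a norm-continuous unitary path in $D_\pi$ with $w_0=\eins$ and $\ad(w_1)\pi=\rho$.
By Remark~\ref{rem:homotopy}, $(\ad(w_s)\pi,\rho)$ is a homotopy from $(\pi,\rho)$ to a degenerate pair.

(iv)$\Rightarrow$(i):
Let $\ad(v_t)\pi\approx\rho$ with $v_t\in\CU(\eins+B)$.
The pairs $(\ad(v_t)\pi,\rho)$, completed by $(\rho,\rho)$ at $t=\infty$, form a homotopy over $[0,\infty]$.
Thus $[\ad(v_0)\pi,\rho]=0$.
If $R_s\in M_2(\IC)$ is a unitary path from $\eins$ to the flip, then $(v_0\oplus\eins)R_s(v_0^*\oplus\eins)R_s^*$ joins $\eins$ to $v_0\oplus v_0^*$ inside $\CU(\eins+M_2(B))$.
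Consequently,
\[
[\pi,\rho]=[\pi\oplus o,\rho\oplus o]=[\ad(v_0)\pi,\rho]+[\ad(v_0^*)o,o]=0,
\]
because the last summand is the class of a cocycle pair.

(iii)$\Rightarrow$(v):
Let $v_t$ implement the strong equivalence of $\pi\oplus\kappa$ and $\rho\oplus\kappa$, and let $\theta$ be absorbing.
Choose a norm-continuous unitary path $U_t$ with $\ad(U_t)(\kappa\oplus\theta)\approx\theta$.
The path
\[
v'_t=(\eins\oplus U_t)(v_t\oplus\eins)(\eins\oplus U_t)^*
\]
starts at $\eins$, and it lies in $\CU(\eins+B)$ since $B$ is an ideal of $\CM(B)$.
Conjugation preserves $\approx$, so applying the three factors from right to left takes $\pi\oplus\theta$ asymptotically to $\pi\oplus\kappa\oplus\theta$, then to $\rho\oplus\kappa\oplus\theta$, and then to $\rho\oplus\theta$.
Hence $\ad(v'_t)(\pi\oplus\theta)\approx\rho\oplus\theta$.

(v)$\Rightarrow$(iii):
For separable $B$, an absorbing representation exists by Theorem~\ref{thm:absorb}.
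\end{proof}

\end{document}
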